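\documentclass[aps,pre,onecolumn,floatfix]{revtex4-2}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\newcommand{\Gen}{{\cal Z}}
\newcommand{\con}[1]{\overline{#1}}
\newcommand{\cG}{\overline{\cal Z}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cX}{{\cal X}}
\newcommand{\cN}{{\cal N}}
\newcommand{\kk}{\hat{k}}
\newcommand{\Pfst}{P_{\text{fst}}}
\newcommand{\efst}[1]{\left\langle #1\right\rangle_{\text{fst}}}
\newcommand{\bigO}[1]{{\cal O}\left(#1\right)}
\newcommand{\re}{\mathrm{Re}\,}

\begin{document}

\title{Elimination of fast variables under inhomogeneous conditions\\
with exponential accuracy for all times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fast variables with relaxation time of order $\epsilon$ are eliminated from a general velocity model without passing to the markovian limit. For an analytic environment on a compact position space, the outcome is a closed, autonomous and stable evolution equation in position, whose generator is the sum of a convergent series. After an initial layer, it reproduces expectations of analytic observables to within ${\cal O}(e^{-c/\sqrt\epsilon})$ uniformly in time, compared with ${\cal O}(\sqrt\epsilon)$ for the drift-diffusion limit. Optimal truncation of the ordinary expansion in $\sqrt\epsilon$ is shown to be similarly accurate, and a four-state model shows that the exponent $1/\sqrt\epsilon$ is sharp for both schemes. The hypotheses are verified for Langevin-Kramers and active particles with position-dependent tensor parameters.
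\end{abstract}

\maketitle

\section{Introduction}

Sixty years ago, Khasminskii~\cite{Khasminskii-66} proved that motion with a rapidly fluctuating velocity tends to a drift-diffusion. The limit has since been given a general semigroup formulation~\cite{Kurtz-73,Papanicolaou-75}, and it is the standard description of both passive~\cite{van-Kampen-88} and active~\cite{Cates+Tailleur-13,Dinelli+Muzzeddu-26} particles in inhomogeneous surroundings. Lammert~\cite{Lammert-19} treated the two kinds together as {\it velocity models}, in which position and fast variables jointly determine the velocity $v$, and arrived at the contracted generator
\begin{equation}
\label{eq:markovian}
\cG_0=\efst{v}\cdot\partial_x+\int_0^\infty dt\,
\efst{(\tilde v\cdot\partial_x)\,\Pfst^t\,\tilde v\cdot\partial_x},
\qquad \tilde v=v-\efst{v}.
\end{equation}
Here $\Pfst^t$ and $\efst{\cdot}$ are the fast semigroup and its equilibrium at frozen position. The formula refers to the limit in which the relaxation time, of order $\epsilon$, and the persistence length, of order $\delta=\sqrt\epsilon$, both vanish. A real swimmer, however, may cover a fair part of a fuel gradient before it turns. How accurately can a closed equation in position describe it?

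The known answers are of three kinds. First, the error of (\ref{eq:markovian}) is $\bigO{\delta}$. For fully coupled diffusions this was proved over finite times by R\"ockner and Xie~\cite{Rockner+Xie-21}, and recently for all times by Xie and Zhang~\cite{Xie+Zhang-26}. Second, any fixed power of $\delta$ can be reached over a finite time, by asymptotic expansion~\cite{Khasminskii+Yin-05} or, for Langevin equations, by the pathwise hierarchy of Birrell and Wehr~\cite{Birrell+Wehr-20}. Third, in a {\em homogeneous} medium the wavevectors decouple, and each sufficiently small one can be treated exactly by spectral theory~\cite{Ellis+Pinsky-75,Kogelbauer+Karlin-25}. Inhomogeneity closes that last route. Adding a few higher derivatives to (\ref{eq:markovian}) is no substitute, since the resulting equation can be unstable~\cite{Bobylev-82}.

This paper constructs, for inhomogeneous models, a generator $\cG$ acting on functions of position, together with time-independent maps $S$ and $W$, such that the full semigroup obeys
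\begin{equation}
\label{eq:headline}
P^th=We^{t\cG}Sh+\bigO{e^{-c/\delta}}\qquad\text{uniformly for }\delta\le t<\infty .
\end{equation}
The observable $h$ may involve the fast variables, and the initial state is arbitrary. Stationary averages and multi-time correlations are covered too. To our knowledge, no exponentially small error bound was previously available for this problem. The price is a compact position space, exponential fast relaxation, and analytic dependence on position. None of these is required for the $\bigO{\delta}$ bound of Ref.~\onlinecite{Xie+Zhang-26}. If the dependence is only smooth, the error here is still smaller than every power of $\delta$, uniformly in time.

In a wider view, the construction joins two established ideas. One is the wave operator of Bloch~\cite{Bloch-58,Kato}, which eliminates fast variables exactly when their coupling to the slow ones is a small bounded operator; see Refs.~\onlinecite{Geigenmuller+83,Burgarth+21} for dissipative systems. Our coupling contains $\partial_x$ and is not bounded. The other idea is that a wavenumber cutoff, tied to the small parameter, costs exponentially little on analytic functions. Matthies~\cite{Matthies-01} used it to extend Neishtadt's exponential averaging~\cite{Neishtadt-84} to partial differential equations. A close relative of our bounds, including a sharpness example, was obtained for periodic elliptic homogenization by Kamotski, Matthies and Smyshlyaev~\cite{Kamotski+07}. What has to be added is a placement of the cutoff for which the contracted dynamics is dissipative in an analytic norm, uniformly in $\delta$. That is what keeps the error from accumulating.

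The contents are as follows. Section~\ref{sec:background} collects estimates for analytic functions on a manifold. Section~\ref{sec:contraction} carries out the contraction and proves the main result, Eq.~(\ref{eq:main}), then deduces a remainder bound for the ordinary expansion, Eq.~(\ref{eq:Gevrey}). Section~\ref{sec:models} verifies the hypotheses for passive and active particles and proves sharpness. Section~\ref{sec:FP} turns to densities and correlations, and shows that no Markov process in position can match (\ref{eq:headline}).

\section{Background: analytic observables on manifolds}
\label{sec:background}

This Section sets up norms which measure analyticity and records how cutoffs and differential operators act on them. Throughout, $Q$ is a compact, connected, real-analytic riemannian manifold of dimension $d$, without boundary. The letters $C$ and $c$ denote positive constants which may change from line to line.

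Let $\kk=\sqrt{-\Delta}$ be the wavenumber operator. For a function $h$ on $Q$ with values in a Hilbert space, put
\begin{equation}
\|h\|_{a,s}=\big\|e^{a\kk}(1+\kk^2)^{s/2}h\big\|_{L^2}.
\end{equation}
For $a=0$ these are the Sobolev norms. Given $q\ge1$, let $\Theta$ be the spectral projection onto $\kk\le q$, and $E_q$ the finite-dimensional space of scalar functions in its range. The spectral theorem and Sobolev embedding give
\begin{align}
\label{eq:Bernstein}
\|\Theta h\|_{a,s+1}&\le 2q\,\|h\|_{a,s},\\
\label{eq:tail}
\|(1-\Theta)h\|_{C^2}&\le C_a\,e^{-aq/2}\,\|h\|_{a,-2}\qquad(a>0).
\end{align}

We use a theorem of Boutet de Monvel~\cite{Boutet-78}, proved in detail in Refs.~\onlinecite{Stenzel-14,Lebeau-13}. Let $Q_a$ be the Grauert tube of radius $a$, a complex neighborhood of $Q$. For sufficiently small $a>0$ and every real $s$, analytic continuation is an isomorphism from $\{h:\|h\|_{a,s}<\infty\}$ onto the holomorphic functions on $Q_a$ with boundary values in the Sobolev space $H^{s+(d-1)/4}(\partial Q_a)$. On a flat torus this is the familiar link between the width of a strip of analyticity and the decay of Fourier coefficients. The theorem extends to Hilbert-space values by taking tensor products. In particular, every analytic $h$ has $\|h\|_{a,0}<\infty$ for some $a>0$.

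Now let $T$ be a differential operator of order $r$ on $Q$, whose coefficients are analytic functions with values in the bounded operators between two Hilbert spaces. Then there is $a_0>0$ such that, for $|a|\le a_0$,
\begin{align}
\label{eq:bounded}
\|Th\|_{a,s-r}&\le C_s\|h\|_{a,s},\\
\label{eq:small-a}
\big\|(e^{a\kk}Te^{-a\kk}-T)h\big\|_{0,s-r}&\le C_s|a|\,\|h\|_{0,s}.
\end{align}
The constants are uniform over any family of operators whose coefficients are holomorphic and uniformly bounded on a fixed tube.

To see this, take $a_0$ smaller than the radius of that tube. A holomorphic vector field can be made tangent to $\partial Q_{a_0}$ by adding a smooth field of type $(0,1)$, which annihilates holomorphic functions. So $T$ acts on boundary values as a tangential differential operator of order $r$, and (\ref{eq:bounded}) holds at $a=a_0$. The same argument for the formal adjoint gives it at $a=-a_0$, by duality. For finite eigenfunction sums $g$ and $h$, the function $a\mapsto(g,e^{a\kk}Te^{-a\kk}h)$ is entire and bounded on vertical strips. Since $e^{iy\kk}$ preserves all the norms, its modulus on $\re a=\pm a_0$ is at most $C_s\|g\|_{0,r-s}\|h\|_{0,s}$. The three-lines theorem now gives (\ref{eq:bounded}), and the Schwarz lemma gives (\ref{eq:small-a}).

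\section{Contraction at finite relaxation time}
\label{sec:contraction}

This Section defines the contracted generator and bounds its error. Two prototypes come first, to give the general conditions a concrete meaning.

\subsection{Prototypes}
\label{sec:prototypes}

The state is $(x,\xi)\in Q\times F$, with $\xi$ fast. We keep the model names of Ref.~\onlinecite{Lammert-19} and, for now, take $Q$ to be a flat torus.

\noindent $A_0$: a Langevin-Kramers particle, with $F={\mathbb R}^d$, velocity $v=\xi$, and fast generator $L=-\gamma(x)\,\xi\cdot\partial_\xi+D(x)\Delta_\xi$.

\noindent $B_0$: an active particle, with $F={\mathbb S}^{d-1}$, velocity $v=v_0(x)\xi$, and fast generator $L=D(x)\Delta_{\mathbb S}$.

Speeding up the fast motion by $1/\epsilon$ and amplifying the velocity fluctuation by $1/\delta$ produces a generator of the form
\begin{equation}
\label{eq:generator}
\Gen=\frac1\epsilon\,(L+\Gamma),\qquad \Gamma=\delta\cA+\delta^2\cB,\qquad\epsilon=\delta^2,
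\end{equation}
with $\cA=\tilde v\cdot\partial_x$ and $\cB=\efst{v}\cdot\partial_x$. Its semigroup is $P^t$.

\subsection{Admissible models}
\label{sec:conditions}

We allow more general $\cA$ and $\cB$ in (\ref{eq:generator}), so that forces, torques and translational diffusion can be included. Let $H_1\subset H_0$ be Hilbert spaces of continuous functions on $F$, with dense and continuous inclusion, both containing the constants. A model is {\it admissible} if it meets four conditions.

(a) {\it Analytic environment.} $L$, $\cA$ and $\cB$ are real differential operators in $x$ of orders at most $0$, $1$ and $2$, which annihilate constants. Their coefficients are analytic in $x$, with values in the bounded operators $H_1\to H_0$.

(b) {\it Fast relaxation.} Write $\Pi h=\efst{h}$, a projection onto functions of position. There is $\tau>0$ such that $z-L_x$ is invertible for $\re z\ge-1/\tau$, $z\ne0$, and $(z-L_x)^{-1}-\Pi_x/z$ is bounded $H_0\to H_1$, uniformly in such $z$ and in $x$.

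The value of that difference at $z=0$ is $R=\int_0^\infty\Pfst^t(1-\Pi)\,dt$, so that $-RL=1-\Pi$ and $R\Pi=\Pi R=0$. On the set
\begin{equation}
\Omega=\{z:\ \re z\ge-1/\tau,\ |z|\ge1/(2\tau)\},
\end{equation}
a Neumann series continues $(z-L_x)^{-1}$ to a complex neighborhood of $Q$. Neither the neighborhood nor the bound depends on $z$. Thus (\ref{eq:bounded}) applies uniformly to these resolvents, and also to $\Pi$ and $R$, which are contour integrals of them.

(c) {\it Nondegenerate markovian limit.} $\Pi\cA\Pi=0$, and the operator on functions of position
\begin{equation}
\label{eq:Z0}
\cG_0=\Pi\cB+\Pi\cA R\cA=\con u^i\partial_i+\con D^{ij}\partial_i\partial_j
\end{equation}
has positive definite $\con D$. For a velocity model, (\ref{eq:Z0}) is (\ref{eq:markovian}).

(d) {\it Moment bound.} There is a function $V\ge1$ on $F$ such that $|h(\xi)|\le CV(\xi)\|h\|_{H_0}$, and $P^tV\le CV$ for all $t\ge0$ and $0<\delta\le1$. Dynkin's formula $P^th=h+\int_0^tP^s\Gen h\,ds$ holds for $h\in C^2(Q;H_1)$.

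By (c) and analytic elliptic regularity, $\cG_0$ has a stationary probability measure $\mu_0$ with a positive analytic density. The metric of Section~\ref{sec:background} is only an auxiliary device, and we rescale it conformally so that {\em its volume measure is $\mu_0$}. Below, $\|\cdot\|_{a,s}$ refers to scalar or $H_1$-valued functions, and $\|\cdot\|'_{a,s}$ to $H_0$-valued ones. We normalize $\|1\|_{H_1}=1$.

\subsection{Contracted generator}
\label{sec:result}

Replace the coupling $\Gamma$ by the filtered version
\begin{equation}
\label{eq:filter}
\Gamma_q=\Theta\Pi\Gamma+(1-\Pi)\Gamma\Theta .
\end{equation}
The cutoff stands on the left in one term and on the right in the other. As a result, second-order perturbation theory yields exactly $\Theta\cG_0$ on $E_q$, with no cutoff between the two factors $\cA$. This matters because $\Theta$ need not commute with $\Pi$ or $R$.

Since $\Theta$ preserves functions of position, $J=1-(1-\Theta)\Pi$ is a projection, with $JL=LJ=L$ and $J\Gamma_q=\Gamma_q$. Let $\cX_1$ and $\cX_0$ be its ranges in the spaces normed by $\|\cdot\|_{a,0}$ and $\|\cdot\|'_{a,0}$. On these, $\Pi$ has range $E_q$. Regard $L+\Gamma_q$ as an operator in $\cX_0$ with domain $\cX_1$, and define
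\begin{gather}
\label{eq:Riesz}
\cP=\frac1{2\pi i}\oint_{|z|=1/(2\tau)}(z-L-\Gamma_q)^{-1}dz,\\
\label{eq:SWZ}
S=\Pi\cP J,\qquad W=\cP\,\big(\Pi\cP|_{E_q}\big)^{-1},\qquad
\cG=\frac1\epsilon\,\Theta\Pi\Gamma W .
\end{gather}
The {\it slip} $S$ takes an observable to $E_q$, the contracted generator $\cG$ evolves it there, and the {\it wave operator} $W$ restores the dependence on the initial value of $\xi$.

{\bf Main result.} {\it For an admissible model there are $a_*,\kappa>0$ with the following properties. For every $q\ge1$, the operators $S$, $W$ and $\cG$ are given by power series in $\delta$ which converge for $|\delta|<\kappa/q$. For $0<a\le a_*$, $0<\delta<\kappa/q$ and all $t\ge0$,
\begin{equation}
\label{eq:main}
\big|P^th-We^{t\cG}Sh\big|(x,\xi)\le
C\,V(\xi)\,\|h\|_{a,0}\left(\frac{e^{-aq/2}}{\delta}+e^{-t/(\epsilon\tau)}\right),
\end{equation}
where $C$ depends only on the model and on $a$.}

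Taking $q=\kappa/(2\delta)$ gives (\ref{eq:headline}). The proof occupies the next three subsections. In the first two, $\delta$ may be complex, $\eta=|\delta|q<\kappa\le1$, and the constants are independent of $q$, $\delta$ and $a\in[0,a_0]$. The value of $\kappa$ will be reduced finitely many times.

\subsection{Slow subspace}
\label{sec:slow}

Each derivative in $\Gamma_q$ carries a factor $\delta$ and is controlled by a cutoff. Hence (\ref{eq:Bernstein}) and (\ref{eq:bounded}) give $\|\Gamma_qh\|'_{a,0}\le C\eta\|h\|_{a,0}$. For small $\kappa$, the series
\begin{equation}
\label{eq:Neumann}
(z-L-\Gamma_q)^{-1}=(z-L)^{-1}\sum_{n\ge0}\big[\Gamma_q(z-L)^{-1}\big]^n
\end{equation}
therefore converges in the norm of operators $\cX_0\to\cX_1$, uniformly on $\Omega$. So $\cP$ is a projection, holomorphic in $\delta$, with $\cP-\Pi=\bigO{\eta}$ in that norm.

It follows that $\cP$ and $\Pi$ have equal rank and that $\Pi\cP$ is invertible on $E_q$. Thus $W$ maps $E_q$ onto the range of $\cP$, with inverse $\Pi$, and $W-1=\bigO{\eta}$. That range is invariant under $L+\Gamma_q$, and $\Pi(L+\Gamma_q)=\Theta\Pi\Gamma$. Consequently,
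\begin{equation}
\label{eq:intertwine}
(L+\Gamma_q)W=\epsilon W\cG,\qquad \cP J=WS .
\end{equation}
Since $(L+\Gamma_q)1=0$, we also have $S1=W1=1$ and $\cG1=0$.

On the kernel of $\cP$, the resolvent is holomorphic inside the contour too. By the maximum principle it is uniformly bounded $\cX_0\to\cX_1$ on the whole half-plane $\re z\ge-1/\tau$. The identity $z(z-T)^{-1}=1+T(z-T)^{-1}$ then bounds its norm on $\cX_0$ by $C/(1+|z|)$. Such a bound implies generation of an analytic semigroup of norm at most $Ce^{-t/\tau}$~\cite{Lunardi}, and conjugation by a resolvent transfers this to $\cX_1$. The filtered evolution $h_t=\exp[t(L+\Gamma_q)/\epsilon]Jh$ thus satisfies
\begin{equation}
\label{eq:layer}
\big\|h_t-We^{t\cG}Sh\big\|_{a,0}\le Ce^{-t/(\epsilon\tau)}\|h\|_{a,0}.
\end{equation}

\subsection{Stability}
\label{sec:stability}

The next task is to show that $\cG$ is a small perturbation of $\Theta\cG_0$ {\em as a second-order operator}. Applying $R$ to the first identity in (\ref{eq:intertwine}) gives Bloch's equation,
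\begin{equation}
\label{eq:Bloch}
W=1+R\,\big(\Gamma\Theta W-\epsilon W\cG\big).
\end{equation}
Put $Y=W-1$. Using $\Pi\cA\Pi=0$ and $R\Pi=0$, we have on $E_q$
\begin{equation}
\label{eq:Y}
\epsilon\cG=\epsilon\,\Theta\Pi\cB+\Theta\Pi\Gamma Y,\qquad
Y-\delta R\cA=R\,\big(\epsilon\cB+\Gamma\Theta Y-\epsilon Y\cG\big).
\end{equation}
For $f\in E_q$, (\ref{eq:Bernstein}) gives $|\epsilon|\,\|f\|_{a,2}\le2\eta|\delta|\,\|f\|_{a,1}$. The two identities, used in turn, therefore yield
\begin{equation}
\|\epsilon\cG f\|_{a,0}+\|(Y-\delta R\cA)f\|_{a,0}
\le C\eta\,\big(|\delta|\,\|f\|_{a,1}+\|Yf\|_{a,0}\big).
\end{equation}
Because $\|R\cA f\|_{a,0}\le C\|f\|_{a,1}$, the last term can be absorbed when $\kappa$ is small, leaving
\begin{equation}
\label{eq:Y-bounds}
\|Yf\|_{a,0}\le C|\delta|\,\|f\|_{a,1},\qquad
\|(Y-\delta R\cA)f\|_{a,0}\le C\eta|\delta|\,\|f\|_{a,1}.
\end{equation}
Now subtract (\ref{eq:Z0}) from the first identity in (\ref{eq:Y}):
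\begin{equation}
\cG-\Theta\cG_0=\delta^{-1}\Theta\Pi\cA\,(Y-\delta R\cA)+\Theta\Pi\cB Y .
\end{equation}
For the last term, $\|\Theta\Pi\cB Yf\|_{a,-1}\le2q\|\Pi\cB Yf\|_{a,-2}\le Cq\|Yf\|_{a,0}$. So (\ref{eq:Y-bounds}) gives
\begin{equation}
\label{eq:relative}
\|(\cG-\Theta\cG_0)f\|_{a,-1}\le C\eta\,\|f\|_{a,1}.
\end{equation}
In particular, the singularity of $\cG$ at $\delta=0$ is removable, which completes the proof of convergence of the series.

The choice of metric now comes into play. Stationarity of $\mu_0$ means that $\int\cG_0|g|^2d\mu_0=0$. Together with the Poincar\'e inequality, this gives a constant $\nu>0$ such that
\begin{equation}
\label{eq:Dirichlet}
\re(g,\cG_0g)=-\int\con D^{ij}\,\partial_ig^*\,\partial_jg\;d\mu_0\le-2\nu\|g\|_{0,1}^2
\end{equation}
whenever $g$ has mean zero. Moreover, $\Theta$ and $e^{a\kk}$ are self-adjoint for this same inner product, and they preserve means.

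Let $f_t=e^{t\cG}f$, let $m_t$ be its mean, and set $g_t=e^{a\kk}(f_t-m_t)$. This lies in $E_q$ and has mean zero. Since $\cG1=0$, Eqs.~(\ref{eq:small-a}), (\ref{eq:relative}) and (\ref{eq:Dirichlet}) give
\begin{equation}
\frac12\frac{d}{dt}\|g_t\|_{0,0}^2
=\re\big(g_t,e^{a\kk}\cG e^{-a\kk}g_t\big)
\le-(2\nu-Ca-C\eta)\,\|g_t\|_{0,1}^2 .
\end{equation}
Fix $a_*$ and $\kappa$ so that $C(a_*+\kappa)\le\nu$. Then
\begin{equation}
\label{eq:decay}
\|f_t-m_t\|_{a,0}\le e^{-\nu t}\|f\|_{a,0},\qquad
\int_0^\infty e^{\nu t}\|g_t\|_{0,1}^2\,dt\le\frac1\nu\|f\|_{a,0}^2 .
\end{equation}
Finally, $|dm_t/dt|=|(1,\cG(f_t-m_t))|\le C\|g_t\|_{0,1}$, which is integrable in time by (\ref{eq:decay}) and the Cauchy-Schwarz inequality. Hence
\begin{equation}
\label{eq:uniform}
\|e^{t\cG}f\|_{a,0}\le C\|f\|_{a,0}\qquad(t\ge0),
\end{equation}
and $e^{t\cG}f$ tends as $t\to\infty$ to a constant, denoted $\con\mu(f)$.

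\subsection{Removing the filter}
\label{sec:removal}

Now take $\delta>0$ and $a>0$. The filtered evolution $h_t$ is continuous in $\cX_1$ and continuously differentiable in $\cX_0$. Condition (d) therefore allows $P^{t-s}h_s$ to be differentiated in $s$, with the result
\begin{equation}
\label{eq:Duhamel}
P^tJh-h_t=\frac1\epsilon\int_0^tP^{t-s}(\Gamma-\Gamma_q)h_s\,ds .
\end{equation}
The discarded coupling is
\begin{equation}
\Gamma-\Gamma_q=(1-\Theta)\Pi\Gamma+(1-\Pi)\Gamma(1-\Theta).
\end{equation}
By (\ref{eq:tail}), (\ref{eq:bounded}) and (d), it obeys the pointwise bound
\begin{equation}
|(\Gamma-\Gamma_q)g|\le C\delta\,e^{-aq/2}\,V\,\|g\|_{a,0}.
\end{equation}
It also annihilates constants. According to (\ref{eq:layer}), (\ref{eq:decay}) and $W1=1$, the distance of $h_s$ from the constants, in the norm $\|\cdot\|_{a,0}$, is at most $C(e^{-\nu s}+e^{-s/(\epsilon\tau)})\|h\|_{a,0}$. This is integrable over $[0,\infty)$, uniformly in $\epsilon\le1$. Using $P^{t-s}V\le CV$ in (\ref{eq:Duhamel}), we find
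\begin{equation}
|P^tJh-h_t|\le C\delta^{-1}e^{-aq/2}\,V\,\|h\|_{a,0}\qquad(t\ge0).
\end{equation}
Also $|P^t(h-Jh)|\le Ce^{-aq/2}\|h\|_{a,0}$, by (\ref{eq:tail}). Adding these two bounds and (\ref{eq:layer}) proves (\ref{eq:main}).

Three observations follow.

(i) No regularity of the true evolution $P^th$ was used, nor any mixing property of the full process. Only the filtered evolution has to remain analytic.

(ii) If $\mu$ is any stationary law of the full process with $\mu(V)<\infty$, integrating (\ref{eq:main}) against it and letting $t\to\infty$ gives
\begin{equation}
\label{eq:stationary}
|\mu(h)-\con\mu(Sh)|\le C\mu(V)\,\|h\|_{a,0}\;\delta^{-1}e^{-aq/2}.
\end{equation}

(iii) Suppose that the model and $h$ are only $C^\infty$ in $x$. Repeat the argument with $a=0$ and every Sobolev index raised by $s$, allowing $\kappa$ to depend on $s$. In place of (\ref{eq:small-a}), use G\aa rding's inequality $\re(g,\cG_0g)_{0,s}\le-c\|g\|_{0,s+1}^2+C\|g\|_{0,0}^2$. Combined with (\ref{eq:Dirichlet}) and (\ref{eq:relative}), it shows that $\|g_t\|_{0,s}^2+M\|g_t\|_{0,0}^2$ decays exponentially, for $M$ large and then $\kappa$ small. The factor $e^{-aq/2}$ becomes $q^{d+4-s}$. With $q=\delta^{-1/2}$, the error for $t\ge\delta$ is thus $\bigO{\delta^N}$ for every $N$, uniformly in time.

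\subsection{Ordinary expansion and optimal truncation}
\label{sec:expansion}

Expand (\ref{eq:SWZ}) and (\ref{eq:Bloch}) in powers of $\delta$. On smooth functions, each coefficient has a limit as $q\to\infty$, obtained by setting $\Theta=1$. The limits are differential operators, determined by $W_{-1}=0$, $W_0=1$ and
\begin{equation}
\label{eq:recursion}
W_n=R\Big(\cA W_{n-1}+\cB W_{n-2}-\sum_{j=1}^{n-2}W_j\cG_{n-2-j}\Big),\qquad
\cG_n=\Pi(\cA W_{n+1}+\cB W_n).
\end{equation}
This is the Chapman-Enskog recursion for observables, so $\cG$ is a resummation of that expansion. The formal all-orders cluster sum of Ref.~\onlinecite{Lammert-19} corresponds to (\ref{eq:recursion}) without the sum over $j$. The omission has no effect on the markovian limit studied there, but it changes $\cG_2$. For example, when $\cB=0$,
\begin{equation}
\label{eq:Z2}
\cG_2=\Pi\cA(R\cA)^3-\Pi\cA R^2\cA\,\cG_0 ,
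\end{equation}
and the cluster sum contains only the first term.

The freedom to vary $q$ in (\ref{eq:main}) also controls the expansion of $P^th$ itself. The argument is a variant of the one behind the Ramis-Sibuya theorem~\cite{Balser}, and we give it abstractly because it will be needed again. Put $r_q=\kappa/q$ for $q=1,2,\ldots$. Suppose that a function $m(\delta)$ and holomorphic functions $U_q$ satisfy, for some $M,b>0$,
\begin{equation}
\label{eq:family}
|U_q|\le M\ \text{ for }|\delta|<r_q,\qquad
|m-U_q|\le Me^{-bq}\ \text{ for }r_q/8\le\delta<r_q .
\end{equation}
Then there are numbers $u_n$ such that, for all $N\ge1$ and $0<\delta\le\kappa/4$,
\begin{equation}
\label{eq:RS}
\Big|m(\delta)-\sum_{n<N}u_n\delta^n\Big|\le C_{M,b}\;N!\left(\frac{8\delta}{\theta b\kappa}\right)^{N},
\end{equation}
where $\theta\in(0,1)$ is an absolute constant.

To prove this, set $U_0=0$ and $G_q=U_q-U_{q-1}$. Then $|G_q|\le2M$ in the disc of radius $r_q$, and $|G_q|\le2Me^{-b(q-1)}$ on the slit $[r_q/2,r_q)$. The harmonic measure of the slit has a lower bound $\theta>0$ on $|\delta|\le r_q/2$, independent of $q$ by scaling. The two-constants theorem~\cite{Ransford} gives $|G_q|\le Ce^{-\theta bq}$ there. With $y_q=4\delta q/\kappa$, the Taylor coefficients of $G_q$ therefore obey
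\begin{equation}
|G_{q,n}|\,\delta^n\le Ce^{-\theta bq}(y_q/2)^n .
\end{equation}
Define $u_n=\sum_qG_{q,n}$, and let $p$ be the largest index with $y_p\le1$. The remainder in (\ref{eq:RS}) equals
\begin{equation}
(m-U_p)+\sum_{q\le p}\sum_{n\ge N}G_{q,n}\delta^n-\sum_{q>p}\sum_{n<N}G_{q,n}\delta^n .
\end{equation}
In both double sums, the inner sum has modulus at most $2Ce^{-\theta bq}y_q^N$. Also $r_p/8\le\delta<r_p$, so $|m-U_p|\le Me^{-bp}y_{p+1}^N$. The total is at most $C\sum_qe^{-\theta bq}y_q^N$, and the inequality $q^Ne^{-\theta bq/2}\le N!\,(2/\theta b)^N$ finishes the proof.

Now fix $t_0>0$, and take $m=P^th(x,\xi)$ and $U_q=We^{t\cG}Sh(x,\xi)$ with $t\ge t_0$. After division by $V\|h\|_{a,0}$, Eqs.~(\ref{eq:uniform}) and (\ref{eq:main}) give (\ref{eq:family}), with $b=a/4$ and $M$ independent of $t$, $x$ and $\xi$. Thus there are coefficients $u_n$, independent of $\delta$, for which
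\begin{equation}
\label{eq:Gevrey}
\sup_{t\ge t_0}\Big|P^th(x,\xi)-\sum_{n<N}u_n(t,x,\xi)\,\delta^n\Big|
\le C^{N+1}N!\;\delta^N\,V(\xi)\,\|h\|_{a,0}.
\end{equation}
Truncation at $N\approx1/(C\delta)$ leaves an error $\bigO{e^{-c/\delta}}$. When $\mu(V)$ is bounded uniformly in $\delta$, the same holds for the stationary average $\mu(h)$. For that, use (\ref{eq:stationary}) with $U_q=\con\mu(Sh)$, which is a bounded pointwise limit of holomorphic functions.

\section{Prototypes revisited}
\label{sec:models}

This Section verifies admissibility for tensor versions of the two prototypes, and then examines a model simple enough to give lower bounds. All parameters are taken analytic in $x$.

\subsection{A test for fast relaxation}
\label{sec:test}

Condition (b) follows from three more familiar properties. The inclusion $H_1\subset H_0$ is compact. The resolvent of $L_x$ is bounded $H_0\to H_1$, uniformly in $x$, for $\re z\ge-1$ and $|z|$ large. The frozen process obeys Dynkin's formula on $H_1$, with $\Pfst^th\to\efst{h}$ pointwise for $h\in H_0$.

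Indeed, the first two leave only finitely many eigenvalues in $\re z\ge-1$. If $Lh=\lambda h$ with $h\ne0$ and $\re\lambda\ge0$, convergence of $\Pfst^th=e^{\lambda t}h$ forces $\lambda=0$ and $h$ constant. There is no Jordan block, since $Lh=1$ would give $\Pfst^th=h+t$. So zero is a simple eigenvalue, and its projection is $\Pi$ because $\efst{Lh}=0$. The remaining spectrum is separated from the imaginary axis. Norm continuity in $x$ and compactness of $Q$ make the gap and the resolvent bound uniform.

\subsection{Model $A$}
\label{sec:model-A}

On a torus, let
\begin{equation}
L=(f-\gamma\xi)\cdot\partial_\xi+D^{ij}\frac{\partial^2}{\partial\xi^i\partial\xi^j},\qquad v=\xi,
\end{equation}
where $D$ and the symmetric part $\gamma_{\rm sym}$ of $\gamma$ are positive definite. No fluctuation-dissipation relation is assumed. One may instead use the small-mass scaling, in which $\epsilon$ is the mass and the force moves from $L$ to $\cA=\xi\cdot\partial_x+f\cdot\partial_\xi$, with $\cB=0$. What follows covers both versions.

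Choose $\beta>0$ so that $2\beta D<\gamma_{\rm sym}$ everywhere, and an integer $l>d/4$. With $\cN=1-\Delta_\xi+|\xi|^2$, put
\begin{equation}
V=e^{\beta|\xi|^2/2},\qquad H_j=\{h:\ \cN^{\,l+j}(h/V)\in L^2({\mathbb R}^d)\}.
\end{equation}
Polynomials of degree two in $(\xi,\partial_\xi)$ are bounded $H_1\to H_0$, which gives (a).

For (d), Sobolev embedding gives $|h|\le CV\|h\|_{H_0}$. Direct differentiation gives $\Gen V^j\le(C-V^j)/\epsilon$ for $j=1,2$, and therefore $P^tV^j\le V^j+C$. The bound for $V^2$ supplies the uniform integrability needed to pass from It\^o's formula to Dynkin's. In the same way, it extends convergence of the frozen Ornstein-Uhlenbeck process to all $h\in H_0$.

For (b), note that $\tilde L=V^{-1}LV$ results from replacing $\partial_\xi$ by $\partial_\xi+\beta\xi$. With $\zeta$ dual to $\xi$, the quadratic part of its symbol has real part
\begin{equation}
-\zeta\cdot D\zeta-\beta\,\xi\cdot(\gamma_{\rm sym}-\beta D)\,\xi ,
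\end{equation}
which is negative definite. Integration by parts gives $\re(g,\tilde Lg)\le-c\,(g,\cN g)+C\|g\|^2$. So $\tilde L$ is sectorial in $L^2$, and by global ellipticity~\cite{Shubin} its domain is that of $\cN$. The commutator $[\cN^l,\tilde L]$ has degree at most $2l$, so conjugation by $\cN^l$ changes $\tilde L$ only by a bounded operator. This gives the resolvent bound at large $|z|$, and Section~\ref{sec:test} applies.

Finally, $\con D=\gamma^{-1}D(\gamma^{-1})^\top$ is positive definite, which gives (c). Hence (\ref{eq:main}) and (\ref{eq:Gevrey}) hold with position-dependent friction, temperature, magnetic field and nonconservative force, although the velocity is unbounded.

\subsection{Model $B$}
\label{sec:model-B}

Here $\xi\in SO(d)$ is a body frame, and $v=\sigma(x)\xi_1$ with $\sigma$ invertible and $\xi_1$ the first body axis. The fast generator is rotational diffusion, with a positive coefficient $D_{\alpha\beta}(x)$ for each body plane. Take $V=1$ and the Sobolev spaces $H_j=H^{2l+2j}(F)$ with $4l>\dim F$. Conditions (a) and (d) are immediate. Since $L_x$ is elliptic on a compact connected manifold, it has the properties listed in Section~\ref{sec:test}~\cite{Shubin}. Lastly, $\con D$ is a positive multiple of $\sigma\sigma^\top$.

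Tumbles with an analytic rate and a fixed distribution in the body frame may be added, since they perturb $L$ by a bounded operator. The same reasoning covers $B_0$. For pure run-and-tumble motion, $L=\alpha(x)(\Pi-1)$ with $\alpha>0$, take $H_1=H_0$. Then (b) follows from $(z-L)^{-1}=\Pi/z+(1-\Pi)/(z+\alpha)$.

On a curved oriented $Q$, with the body frame carried by parallel transport, the state space need not be a product. It can be made one by writing the body frame as $e\xi$ and counting the parallel-transported reference frame $e$ as part of the position. Let $\cB$ generate brownian rotations $(e,\xi)\mapsto(eg,g^{-1}\xi)$. These leave the physical state unchanged and make $\cG_0$ elliptic on the frame bundle, so the enlarged model is admissible.

The first correction is easy to work out for $B_0$, where $\cG_1=0$ by parity. On spherical harmonics of degrees one and two, $R$ acts as $\tau_1=1/[(d-1)D]$ and $\tau_2=1/(2dD)$. Put $w_i=\tau_1v_0\partial_if$, and let $T_{ij}$ be the symmetric traceless part of $\partial_iw_j$. Then
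\begin{equation}
W_1f=\xi^iw_i,\qquad \cG_0f=\frac{v_0}{d}\,\partial_iw_i,\qquad W_2f=\tau_2v_0\,\xi^i\xi^jT_{ij}.
\end{equation}
Only the degree-one part of $\cA W_2f$ contributes to (\ref{eq:Z2}), and it is $\frac{2}{d+2}v_0\xi^i\partial_j(\tau_2v_0T_{ij})$. Therefore
\begin{equation}
\cG_2f=\frac{v_0}{d}\,\partial_i\left[\frac{2\tau_1v_0}{d+2}\,\partial_j(\tau_2v_0T_{ij})-\tau_1^2v_0\,\partial_i\cG_0f\right].
\end{equation}
In a uniform planar medium this is $(\frac1{32}-\frac14)\,v_0^4D^{-3}\Delta^2f$. The coefficient $-7/32$ agrees with the expansion of the lowest Mathieu characteristic value, which solves that case exactly. The cluster sum alone would give $+1/32$.

\subsection{A four-state model}
\label{sec:sharp}

Could a better argument give an error much smaller than $e^{-c/\delta}$? To see that it could not, let $Q$ be the circle of length $2\pi$, and take $F=\{\pm1,\pm2\}$, $v=\xi$ and $L=\Pi-1$. The fast equilibrium gives weight $\pi_\xi=p/2$ to each of $\xi=\pm1$ and $\pi_\xi=(1-p)/2$ to each of $\xi=\pm2$, where
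\begin{equation}
p(x)=\tfrac12+\tfrac13\cos x,\qquad K(x)=\efst{\xi^2}=4-3p=\tfrac52-\cos x .
\end{equation}
The model is admissible, with $\cG_0=K\partial_x^2$. We compute the stationary average $m(\delta)=\mu(\cos x)$.

The stationary measures $\rho_\xi$ of the four states, with sum $\rho$, satisfy $(1+\delta\xi\partial_x)\rho_\xi=\pi_\xi\rho$. Taking Fourier coefficients and summing over $\xi$ gives
\begin{equation}
\hat\rho_k=\frac{[p\rho]^\wedge_k}{1+\epsilon k^2}+\frac{[(1-p)\rho]^\wedge_k}{1+4\epsilon k^2}.
\end{equation}
For $k\ne0$, this simplifies to $[K\rho]^\wedge_k+4\epsilon k^2\hat\rho_k=0$. So the moments $c_k=\mu(\cos kx)$ obey
\begin{equation}
\label{eq:Jacobi}
\left(\tfrac52+4\epsilon k^2\right)c_k-\tfrac12(c_{k-1}+c_{k+1})=0\quad(k\ge1),\qquad c_0=1 .
\end{equation}
Since $|c_k|\le1$, this equation shows that the sequence is square summable.

On $\ell^2(\{1,2,\ldots\})$, let ${\sf N}={\rm diag}(4k^2)$ and ${\sf K}=\frac52-\frac12{\sf A}$, where ${\sf A}$ is the nearest-neighbor adjacency matrix. Then (\ref{eq:Jacobi}) reads $({\sf K}+\epsilon{\sf N})c=\frac12e_1$, and
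\begin{equation}
\label{eq:Stieltjes}
m=\tfrac12\big(e_1,({\sf K}+\epsilon{\sf N})^{-1}e_1\big)=\int\frac{\omega(ds)}{1+\epsilon s}.
\end{equation}
Here $\omega$ is the spectral measure of ${\sf K}^{-1/2}{\sf N}{\sf K}^{-1/2}$ for the vector $(2{\sf K})^{-1/2}e_1$. It is supported in $s\ge1$, because $\frac32\le{\sf K}\le\frac72$ and ${\sf N}\ge4$. The asymptotic series of $m$ is thus $\sum_n(-\epsilon)^n\omega_n$, with
\begin{equation}
\omega_n=\int s^n\,\omega(ds)=\tfrac12\big(e_1,{\sf K}^{-1}({\sf N}{\sf K}^{-1})^ne_1\big).
\end{equation}

The series ${\sf K}^{-1}=\frac25\sum_j({\sf A}/5)^j$ shows that the entries of ${\sf K}^{-1}$ decay exponentially away from the diagonal, so all $\omega_n$ are finite. It also shows that $({\sf K}^{-1})_{kl}\ge\frac25\,5^{-|k-l|}$. Every term of the matrix product is therefore positive. Keeping only the term whose intermediate indices all equal $k$, we get
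\begin{equation}
\label{eq:moments}
\omega_n\ge\tfrac12\left(\tfrac25\right)^{n+1}25^{1-k}(4k^2)^n\ge25^{-k}k^{2n}
\qquad(k\ge1).
\end{equation}
This holds for $n=0$ as well, since $\omega_0\ge\frac15$. Two conclusions follow.

(i) {\it No truncation of the ordinary expansion does better than $e^{-C/\delta}$.} For any $n\ge1$ and $\delta\le1$, Eq.~(\ref{eq:Stieltjes}) and Eq.~(\ref{eq:moments}) with $k=\lceil1/\delta\rceil$ give
\begin{equation}
\Big|m-\sum_{j<n}(-\epsilon)^j\omega_j\Big|
=\int\frac{(\epsilon s)^n}{1+\epsilon s}\,\omega(ds)
\ge\frac{\epsilon^n}{2}\,\omega_{n-1}\ge\frac{\epsilon}{50}\,25^{-1/\delta}.
\end{equation}

(ii) {\it No family of convergent expansions of the type (\ref{eq:family}) has an error decaying faster than exponentially in $q$.} Taking $k=n$ in (\ref{eq:moments}) gives $\omega_n\ge(2n)!/100^n$. If (\ref{eq:family}) holds, however, (\ref{eq:RS}) gives $\omega_n\le C\,(2n)!\,(8/\theta b\kappa)^{2n}$. Hence $b\kappa\le80/\theta$. In particular, the factor $e^{-aq/2}$ in (\ref{eq:main}) cannot be replaced by a superexponentially small one, even for $h=\cos x$.

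In a homogeneous medium, factorial divergence of the gradient expansion has been traced to unbounded velocities~\cite{Kooshkbaghi-26}. Here there are only four velocities, and the inhomogeneity alone produces the divergence.

\section{Densities, correlations and markovianity}
\label{sec:FP}

This Section restates the result for probability densities and correlation functions. It then explains why the maps $S$ and $W$ cannot be dispensed with.

\subsection{Fokker-Planck form and correlation functions}

Given an initial law $\mu_{\rm in}$ with $\mu_{\rm in}(V)<\infty$, define $\con\rho_0\in E_q$ by $\int\con\rho_0f\,d\mu_0=\mu_{\rm in}(Wf)$ for all $f\in E_q$. Evolve it by the transposed generator,
\begin{equation}
\partial_t\con\rho_t=\cG^{\top}\con\rho_t .
\end{equation}
This generalized Fokker-Planck equation conserves total mass, because $\cG1=0$, and it is stable by (\ref{eq:uniform}). With $q=\kappa/(2\delta)$, the expectation of an analytic observable $h$ at any time $t\ge\delta$ is $\int\con\rho_t\,Sh\,d\mu_0+\bigO{e^{-c/\delta}}$. Choosing $h$ linear in the velocity gives the probability current, tested against an analytic one-form, with the same accuracy.

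Next, let $f_1,\ldots,f_n$ be analytic functions of position. For small $a$, multiplication by $f_j$ is bounded in $\|\cdot\|_{a,0}$, as is $We^{t\cG}S$. An error bounded by a multiple of $V$ remains so under $P^t$. Applying (\ref{eq:main}) repeatedly from the right therefore gives
\begin{equation}
P^{t_1}f_1\cdots P^{t_n}f_n
=We^{t_1\cG}(Sf_1W)\,e^{t_2\cG}\cdots(Sf_{n-1}W)\,e^{t_n\cG}Sf_n+\bigO{Ve^{-c/\delta}},
\end{equation}
uniformly over all $t_j\ge\delta$. This has the structure of a Markov correlation function, except that multiplication by $f$ is replaced by the operator $SfW$.

\subsection{Limits of a markovian description}

No time-homogeneous Markov process on $Q$, with or without jumps, can in general reach an error $o(\epsilon)$, even if its parameters depend on $\epsilon$. Consider the circle, with $v=\xi=\pm1$ and $L=\Pi-1$, the two states being equally likely. Starting from fast equilibrium at $x$, the expectation of $f=e^{ix}$ at time $t$ is $\phi(t)f$, where
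\begin{equation}
\epsilon\ddot\phi+\dot\phi+\phi=0,\qquad\phi(0)=1,\quad\dot\phi(0)=0 .
\end{equation}
The slow mode has rate $-1+\bigO{\epsilon}$ and amplitude $1+\epsilon+\bigO{\epsilon^2}$, the excess over one being the slip. Hence $\phi(1)^2-\phi(2)=e^{-2}\epsilon+\bigO{\epsilon^2}$.

Suppose the unit-time transition operator $T$ of a Markov process satisfies $|Tf-\phi(1)f|\le\alpha$ and $|T^2f-\phi(2)f|\le\alpha$ everywhere. Since $T$ is a contraction in the supremum norm and $|\phi|\le1$, it follows that $|\phi(1)^2-\phi(2)|\le3\alpha$. So $\alpha\ge c\epsilon$ for small $\epsilon$.

\section{Conclusion}

For admissible models, the fast variables can be eliminated at finite relaxation time with an error that is exponentially small in the inverse persistence length and does not grow with time. The contracted generator is the sum of a convergent series, whose leading term is the drift-diffusion generator (\ref{eq:markovian}) restricted to wavenumbers below the cutoff. It is nonlocal and need not preserve positivity, but it is conservative and stable. The ordinary expansion, optimally truncated, is also exponentially accurate, and the four-state model shows that for either scheme only the constant in the exponent can be improved. Noncompact position spaces, walls, and slowly mixing fast variables are not covered by the argument given here.

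\end{document}
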